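\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\guess}{guess}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\polylog}{polylog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{clm}[theorem]{Claim}

\title{Optimal Randomized Backlog in the\\ Variable-Processor Cup Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
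\maketitle

\begin{abstract}
In each round of the variable-processor cup game on $n$ cups, a filler picks a number $p$ and pours $p$ units of water, at most one unit per cup. An emptier then removes up to one unit from each of $p$ cups, aiming to keep the fullest cup low. Kuszmaul and Westover proved that the optimal backlog against an adaptive filler is $\Theta(n)$. They also proved that an oblivious filler can force backlog $\Omega(n^{1-\varepsilon})$ in quasi-polynomial time, provided that the randomized emptier is greedy-like.

We determine the optimal backlog against an oblivious filler with no restriction on the emptier. Over $T$ rounds it is $\Theta(\min\{n,(\log T)^{1/3}\})$, for all $n,T\ge2$. For $\Delta$-greedy-like emptiers we raise the lower bound to the optimal $\Omega(n)$, attained in $2^{O(\Delta^3+1)}n^3$ rounds, and we show that polynomially many rounds suffice precisely when $\Delta=O((\log n)^{1/3})$.

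We also close the corresponding gap for the classical game. For every fixed $p$, a randomized emptier achieves the optimal backlog $O(\log\log n)$ for quasi-polynomially many rounds, improving on $O(\log\log n+\log p)$.
\end{abstract}

\section{Introduction}

A scheduler with $p$ processors and $n$ tasks must keep every task from falling far behind while new work arrives. The \defn{$p$-processor cup game} models the tasks as cups and the work as water. In every round a \defn{filler} pours $p$ units of water, at most one unit per cup, and an \defn{emptier} removes up to one unit from each of $p$ cups. The emptier wants to minimize the \defn{backlog}, the largest amount of water in a cup.

When $p$ is fixed, emptying the fullest cups gives backlog $O(\log n)$ \cite{Kus20}. Randomization helps if the filler is \defn{oblivious}, that is, unable to see the emptier's moves \cite{BFK19}. In that setting Kuszmaul \cite{Kus20} proved an upper bound of $O(\log\log n+\log p)$ and a lower bound of $\Omega(\log\log n)$ for high-probability guarantees.

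Kuszmaul and Westover \cite{KW21} introduced the \defn{variable-processor cup game}, where the filler chooses $p$ anew in every round, and showed that the optimal backlog against an adaptive filler rises to $\Theta(n)$. Kuszmaul and Narayanan \cite{KN22} then found the tradeoff between time and backlog for an adaptive filler. In particular, $\Theta(n^3)$ rounds are necessary and sufficient for linear backlog.

\paragraph{This paper: oblivious fillers}
The oblivious lower bound of \cite{KW21} concerns \defn{$\Delta$-greedy-like} emptiers, which never prefer a cup to one that is fuller by more than $\Delta$. For $\Delta\le\frac1{128}\log\log\log n$, it gives backlog $\Omega(n^{1-\varepsilon})$ in $2^{\polylog n}$ rounds. This leaves open whether the backlog can be made linear, whether the time can be made polynomial, and, most importantly, whether the assumption on the emptier is needed.

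\paragraph{Results}
We show that the assumption is essential. For unrestricted randomized emptiers, the optimal backlog over $T$ rounds is
\[
\Theta\bigl(\min\{n,(\log T)^{1/3}\}\bigr)\qquad\text{for all }n,T\ge2 .
\]
In a game of polynomial length, randomization therefore reduces the backlog from $\Theta(n)$ to $\Theta((\log n)^{1/3})$. Linear backlog takes $2^{\Theta(n^3)}$ rounds.

Against $\Delta$-greedy-like emptiers we strengthen the theorem of \cite{KW21} in each of its parameters. An oblivious filler achieves backlog $\Omega(n)$ in $2^{O(\Delta^3+1)}n^3$ rounds, with failure probability $2^{-\Omega(n^2)}$. The backlog is optimal, and neither the factor $n^3$ nor the exponent $\Delta^3$ can be improved.

Finally, we remove the $\log p$ term from the upper bound for fixed $p$, answering a question listed as open in \cite{KW21}. So varying $p$ costs an exponential factor against oblivious fillers, as it does against adaptive ones: in games of polynomial length, $\Theta(\log\log n)$ becomes $\Theta((\log n)^{1/3})$.

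\paragraph{Relation to online carpooling}
Our variable-processor upper bound passes through online edge orientation, also called carpooling. Ajtai et al.\ \cite{AAN98} reduced general carpooling to edges by rounding one bit at a time. They also obtained a cube-root-logarithmic lower bound, by guessing the course of an adaptive attack. We use both ideas.

On $T$ edges, Kulkarni, Reis and Rothvoss \cite{KRR24} achieved discrepancy $O(\sqrt{\log T})$ and conjectured $O((\log T)^{1/3})$. Lei \cite{Lei26} recently obtained the conjectured bound, and we do not claim it as new. Combined with bitwise rounding it leads to backlog $O((\log nT)^{1/3})$. To eliminate $n$ we use moves that carpooling does not allow, together with a moment bound for each individual vertex. We include a short proof of that moment bound.

Our variable-processor emptier is not computationally efficient. With the linear-time balancing algorithm of Aden-Ali \cite{AA26}, the same rounding gives a polynomial-time emptier with backlog $O(\sqrt{\log nT})$. We leave open whether a polynomial-time emptier can attain the exponent $1/3$. Our fixed-processor emptier is efficient.

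\section{Preliminaries}

The cups are numbered $[n]=\{1,\dots,n\}$ and start empty. In round $t$ the filler chooses $p_t\in[n]$ and $a(t)\in[0,1]^n$ with $\sum_ia_i(t)=p_t$, and adds $a_i(t)$ to cup $i$. This gives the \defn{intermediate state}. The emptier then \defn{empties} a set $B_t$ of at most $p_t$ cups: each loses one unit, or all of its water if it holds less. The backlog of a play is the largest fill at the end of any round. The \defn{mass} of a set $X$ of cups is its total fill, and $\mu(X)$ is its average fill.

An oblivious filler chooses the sequence $a(1),a(2),\dots$ independently of the emptier's randomness. Let $\OPT(n,T)$ be the infimum, over randomized emptiers, of the worst-case expected backlog on a fixed sequence of $T$ rounds.

An emptier is $\Delta$-greedy-like if, whenever cup $c'$ is fuller than cup $c$ by more than $\Delta$ in the intermediate state, it empties $c$ only if it also empties $c'$.

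Following \cite{KW21}, we call $A$ an \defn{anchor set} while the filler puts one unit in each of its cups in every round. The emptier \defn{neglects} $A$ if it leaves a cup of $A$ unemptied. An anchor's fill is unchanged in a round in which it is emptied, and grows by $1$ otherwise.

The \defn{discrepancy} of a schedule is $d(t)=\sum_{s\le t}(a(s)-\one_{B_s})$. By induction on $t$, the fill of cup $i$ after round $t$ is
\begin{equation}\label{eq:fill}
\max_{0\le s\le t}\bigl(d_i(t)-d_i(s)\bigr).
\end{equation}

\paragraph{Other conventions}
We write $\log$ for $\log_2$, $z_+$ for $\max\{z,0\}$, and $w(S)$ for $\sum_{i\in S}w_i$. In lower bounds we fix the emptier's random bits. In upper bounds we fix the filler's sequence.

\section{Technical Overview}

In this section we state the three theorems and describe the ideas behind them.

\subsection{Unrestricted Emptiers}

\begin{theorem}\label{thm:main}
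For all $n,T\ge2$ we have $\OPT(n,T)=\Theta(\min\{n,(\log T)^{1/3}\})$. More precisely:
\begin{enumerate}
\item[(a)] An oblivious filler achieves backlog $\Omega(\min\{n,(\log T)^{1/3}\})$ within $T$ rounds against every emptier, with probability at least $1-\exp(-\sqrt T/\log T)$.
\item[(b)] For each integer $k\ge1$ there is a randomized emptier whose backlog over $T$ rounds, against any oblivious filler, exceeds $76k+7$ with probability at most $2T^3e^{-k^3}$.
\end{enumerate}
\end{theorem}

For (a), the filler guesses its way through an attack on $m$ cups. It tracks only prefix sums of the fills, so each of the $O(m^3)$ moves needs just two correct bits, however the emptier behaves.

For (b), bitwise rounding gives a schedule in which any one cup has discrepancy $O(k)$ except with probability $2e^{-k^3}$. If $n$ is huge, some cups will still go wrong. The emptier rescues them with emptyings borrowed from other cups, and each cup lends at most once.

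\subsection{Greedy-Like Emptiers}

\begin{theorem}\label{thm:greedy}
For all $n\ge2$ and $\Delta\ge0$, an oblivious filler achieves backlog at least $n/256$ within $2^{O(\Delta^3+1)}n^3$ rounds against every $\Delta$-greedy-like emptier, with probability at least $1-3\cdot2^{-n^2/1024}$.
\end{theorem}

The filler arranges the cups in blocks of size $\Theta(\Delta+1)$ and runs the guessing attack in one block while anchoring all earlier blocks. A failed attack never lowers the mass of a prefix of blocks. A successful attack creates a cup so full that a greedy-like emptier must neglect the anchors. Progress is therefore permanent, and no recursion is needed.

\subsection{A Fixed Number of Processors}

\begin{theorem}\label{thm:fixed}
Let $p\in[n]$, $n,T\ge2$ and $\delta\in(0,1)$. In the $p$-processor cup game, a polynomial-time randomized emptier keeps the backlog $O(1+\log\log n+\log\log(T/\delta))$ for $T$ rounds against any oblivious filler, with probability at least $1-\delta$.
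\end{theorem}

The emptier plays greedily on virtual fills. These start near $H$ on $p$ cups and near $-H$ on the others, with random offsets as in \cite{BFK19}. We show that their positive mass never grows. To do so we bound an excess at each level, moving inward from both $-H$ and $H$. As in the analysis of \cite{Kus20}, the offsets reduce the bound to roughly its square root every few levels. The new point is that we measure the excess relative to the $p$ cups being emptied. When the estimate is nearly tight, those cups are nearly determined by the filler's last four moves, so they add little variance.

\section{Oblivious Filler Lower Bounds}

In this section we prove Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:greedy}. Both rest on one short strategy.

\begin{lemma}[Guessing Lemma]\label{lem:guess}
Let $A$ and $X$ be disjoint sets of cups with $|X|=m\ge2$. There is an oblivious strategy $\guess(A,X)$ that lasts at most $m^3/4$ rounds, uses $A$ as an anchor set, and pours no water outside $A\cup X$, with the following guarantee. From any state and against any emptier, with probability at least $2^{-m^3}$, either $A$ is neglected or some cup of $X$ ends with fill at least $\mu_0+(m-1)/8$, where $\mu_0$ is the initial value of $\mu(X)$.
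\end{lemma}

\begin{proof}
The filler keeps an ordering of $X$, initially uniformly random. Let $P_r$ be the mass of $A$ together with the first $r$ cups in the current ordering.

A \defn{move at $r\in[m-1]$} uses two fair coins. If the first is heads, the filler plays a round with $p=|A|+r$. It puts one unit in each cup of $A$ and in each of the first $r-1$ cups, and half a unit in cups $r$ and $r+1$. If the second coin is heads, the filler then exchanges positions $r$ and $r+1$.

\begin{clm}\label{clm:move}
A move at $r$ does not decrease $P_j$ for any $j\ne r$. Let $\nu=(P_{r-1}+P_{r+1})/2$ before the move. Given the past, with probability at least $1/4$ the move ends with $P_r\ge\nu+1/4$.
\end{clm}

\begin{proof}
For $j<r$, every cup counted by $P_j$ receives one unit. For $j>r$, the cups counted by $P_j$ receive all $p$ units. The exchange affects only $P_r$. This proves the first statement.

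The two possible orders give two candidate sets for $P_r$, and their masses sum to $2\nu$. If one has mass at least $\nu+1/4$, it suffices to play no round and choose that order. Otherwise both have mass above $\nu-1/4$, and we want the round to be played. It puts water in $p+1$ cups, so one of these is not emptied. A candidate set containing that cup has $p$ cups, receives $p-1/2$ units, and loses at most $p-1$. It suffices to choose this set. In either case one outcome of the two coins works.
\end{proof}

The strategy makes $J=\ceil{m^2/4}$ sweeps, each consisting of moves at $1,\dots,m-1$. This is $J(m-1)\le m^3/4$ moves in all. With probability at least $4^{-m^3/4}/m!\ge2^{-m^3}$, the initial ordering is by decreasing fill and every move succeeds in the sense of Claim~\ref{clm:move}. Assume this happens.

Let $P_0^*$ be the initial mass of $A$. We claim that after $j$ sweeps,
\[
P_r\ge P_0^*+r\mu_0+\frac{j}{8J}\,r(m-r)\qquad(0\le r\le m).
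\]
This holds for $j=0$ because the ordering is sorted. The average of $r(m-r)$ over the two neighbors of $r$ is $r(m-r)-1$. So in sweep $j+1$ the move at $r$ leaves $P_r$ above its bound for $j$ by at least $\frac14-\frac j{8J}\ge\frac18\ge\frac{r(m-r)}{8J}$. The other moves do not decrease $P_r$, and the claim follows.

At the end, $P_1\ge P_0^*+\mu_0+(m-1)/8$. If $A$ was never neglected, its mass is still $P_0^*$, and the first cup has the required fill.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $T<2^{16}$, one round with $p=1$ and half a unit in two cups gives backlog $1/2$. Otherwise let $m=\min\{n,\floor{(\frac12\log T)^{1/3}}\}\ge2$. The filler can repeat $\guess(\varnothing,[m])$ at least $T/\log T$ times. Given the past, each repetition achieves backlog $(m-1)/8$ with probability at least $2^{-m^3}\ge T^{-1/2}$.
\end{proof}

Next we use greediness to make lucky guesses accumulate.

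\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Let $m=16\ceil{\Delta}+32$. If $n<2m$, repeat $\guess(\varnothing,[n])$ a total of $n^22^{n^3}$ times. This gives backlog $(n-1)/8$ except with probability $e^{-n^2}$, within the stated time.

Otherwise let $q=2\floor{n/(2m)}$, so that $qm\ge n/2$, and choose disjoint blocks $X_1,\dots,X_q$ of $m$ cups each. Let $A_j=X_1\cup\dots\cup X_j$, and let $Q_j$ be its mass, with $Q_0=0$.

A \defn{trial at $j\in[q-1]$} runs $\guess(A_j,X_{j+1})$ and then plays one \defn{test round}, with $p=|A_j|$ and one unit in each cup of $A_j$. No $Q_i$ decreases during a trial: for $i\le j$ the set $A_i$ is anchored, and for $i>j$ it receives all the water. Put $\theta=m^2/32$ and $\pi=2^{-m^3}$.

\begin{clm}\label{clm:ratchet}
If $2Q_j-Q_{j-1}-Q_{j+1}\le2+2\theta$, then a trial at $j$ increases $Q_j$ by at least $1$ with probability at least $\pi$.
\end{clm}

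\begin{proof}
The hypothesis says that $\mu(X_j)\le\mu(X_{j+1})+2/m+m/16$ at the start of the trial. Suppose the event of Lemma~\ref{lem:guess} occurs. If $A_j$ has been neglected, we are done.

Otherwise consider the intermediate state of the test round. In terms of the starting averages, some $c\in X_j$ has fill at most $\mu(X_j)+1$, and some $c'\in X_{j+1}$ has fill at least $\mu(X_{j+1})+(m-1)/8$. The gap is at least $m/16-9/8-2/m>\Delta$. So the emptier either skips $c$ or spends one of its $|A_j|$ emptyings on $c'$. Either way it neglects $A_j$.
\end{proof}

The filler performs trials at independent, uniformly random indices. Define
\[
R_j=Q_j+\theta(j-q/2)^2,\qquad S=\theta q^2/4,\qquad \Phi=\sum_{j=1}^{q-1}2^{-R_j}.
\]
The $R_j$ are nonnegative and never decrease, and $R_0,R_q\ge S$. Call $j\in[q-1]$ \defn{active} if $R_j\le\min\{R_{j-1},R_{j+1}\}+1$. An active index satisfies the hypothesis of Claim~\ref{clm:ratchet}.

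An inactive index has a neighbor at which $R$ is smaller by more than $1$. Repeating such steps, necessarily in one direction, leads to an active index or to $0$ or $q$. Summing the resulting geometric series gives
\[
\Phi\le3\sum_{j\text{ active}}2^{-R_j}+2^{1-S}.
\]
By Claim~\ref{clm:ratchet}, a trial therefore decreases $\Phi$ in expectation by at least $\frac{\pi}{6q}(\Phi-2^{1-S})$.

Initially $\Phi\le q$. After $\ceil{6q(S+\ln q)/\pi}$ trials we thus have $\E\Phi\le2^{1-S}+e^{-S}\le3\cdot2^{-S}$. By Markov's inequality, $Q_{q/2}=R_{q/2}\ge S/2$ except with probability $3\cdot2^{-S/2}$. In that case
\[
\mu(A_{q/2})\ge\frac{S}{qm}=\frac{qm}{128}\ge\frac n{256}.
\]
Finally, $S=(qm)^2/128\ge n^2/512$, and the number of rounds is $2^{O(m^3)}n^3$.
\end{proof}

\section{Upper Bound}

In this section we prove Theorem~\ref{thm:main}(b). We begin with \defn{edge orientation}. A vector $x\in\mathbb Z^n$ starts at $0$, and edges $\{i,j\}$ arrive one at a time. For each edge the algorithm picks $\varepsilon\in\{\pm1\}$ and adds $\varepsilon(e_i-e_j)$ to $x$.

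Call a sign \defn{permitted} unless $|x_i-x_j|\ge20$ and the sign would increase $|x_i-x_j|$. Let $G\sim N(0,50I_n)$. Call a random vector $x$ \defn{dominated} if $\E\varphi(x)\le\E\varphi(G)$ for every convex $\varphi:\R^n\to\R$.

The next lemma adapts Banaszczyk's transform \cite{Ban98} to convex functions and to permitted signs. The transform was first used for online balancing in \cite{KRR24}; see \cite{Erc26} for balancing in convex order.

\begin{lemma}\label{lem:step}
Let $x$ be dominated with finite support, and fix an edge $\{i,j\}$. There is a randomized rule for choosing a permitted sign $\varepsilon$, given $x$, such that $x+\varepsilon(e_i-e_j)$ is dominated.
\end{lemma}

\begin{proof}
For convex $f:\R\to\R$, let $\tilde f(s)$ be the infimum of $\max\{f(l),f(u)\}$ over all $l,u$ with
\begin{equation}\label{eq:interval}
u-l\ge2,\qquad l\le\min\{s+1,9\},\qquad u\ge\max\{s-1,-9\}.
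\end{equation}

\begin{clm}\label{clm:oneD}
If $\xi\sim N(0,25)$, then $\E\tilde f(\xi)\le\E f(\xi)$.
\end{clm}

\begin{proof}
Let $c\in[-10,10]$ minimize $\max\{f(c-1),f(c+1)\}$, and let $\lambda$ be the minimum. Taking $l=\min\{c-1,s+1\}$ and $u=\max\{c+1,s-1\}$ gives
\[
\tilde f(s)\le
\begin{cases}
\max\{\lambda,f(s-1)\},&s\ge c+2,\\
\lambda,&|s-c|<2,\\
\max\{\lambda,f(s+1)\},&s\le c-2.
\end{cases}
\]

\noindent\textbf{Case 1:} $f(c-1)=f(c+1)$. Let $\eta=\lambda-\min f$. Outside $[c-1,c+1]$ we have $f\ge\lambda$, and the slope of $f$ has magnitude at least $\eta/2$. So $\tilde f(s)-f(s)$ is at most $-\eta/2$ when $|s-c|\ge2$, and at most $\eta$ otherwise. Since $\Pr[|\xi-c|<2]\le4/(5\sqrt{2\pi})<1/3$, the claim follows.

\noindent\textbf{Case 2:} $f(c-1)\ne f(c+1)$. By symmetry assume $f(c+1)>f(c-1)$. Then $c=-10$, since otherwise decreasing $c$ would lower the maximum. So $\lambda=f(-9)$, and $f$ has a subgradient $g>0$ at $-9$.

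For $s\ge-8$ we get $\tilde f(s)\le f(s-1)\le f(s)-g$. For $s<-8$ we have $\lambda\le f(s)+g(-9-s)$. If $s\le-12$, then also $f(s+1)\le f(s)+g\le f(s)+g(-9-s)$. Hence for all $s$,
\[
\tilde f(s)-f(s)\le g\bigl(-1+(-8-s)_+\bigr)\le g(-1+s^2/32).
\]
At $s=\xi$ the right side has negative expectation.
\end{proof}

Put $e=e_i-e_j$, and write points of $\R^n$ as $z+se$ with $z\perp e$, so that $s$ is half the difference of coordinates $i$ and $j$. Given a convex $\varphi$ with $\E\varphi(G)<\infty$, define $\psi(z+se)=\tilde f_z(s)$, where $f_z(s)=\varphi(z+se)$.

Every interval $[l,u]$ satisfying \eqref{eq:interval} contains $s+\varepsilon$ for a permitted $\varepsilon$. Indeed, it contains $s-1$ if $s\ge10$, and $s+1$ if $s\le-10$. In all cases it has length at least $2$ and meets $[s-1,s+1]$, so it contains one of the two endpoints. Hence $\psi(x)\ge\min_{\varepsilon\text{ permitted}}\varphi(x+\varepsilon e)$.

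The constraints \eqref{eq:interval} are convex in $(s,l,u)$, and $\max\{\varphi(z+le),\varphi(z+ue)\}$ is convex in $(z,l,u)$. So $\psi$ is a finite convex function. Under $G$, the coordinate $s$ is $N(0,25)$ and independent of $z$. Domination and Claim~\ref{clm:oneD} now give
\[
\E\min_{\varepsilon\text{ permitted}}\varphi(x+\varepsilon e)\le\E\psi(x)\le\E\psi(G)\le\E\varphi(G).
\]

Thus each single $\varphi$ is handled by some rule. The randomized rules form a compact polytope, on which $\E\varphi(x+\varepsilon e)$ is affine. A convex combination of convex functions is convex, so by the minimax theorem any finite family of functions is handled by one rule. By compactness, one rule handles them all.
\end{proof}

Next we turn domination into a cubic tail. As in \cite{BPSS26,Lei26}, the exponent arises because a vertex at height $\Omega(k)$ needs $\Omega(k)$ others at comparable height.

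\begin{proposition}\label{prop:edge}
There is a randomized online algorithm such that, after any fixed sequence of edges, every vertex $i$ and every integer $k\ge1$ satisfy
$\E\exp\bigl(k^2(\pm x_i-37k)\bigr)\le1$, for either choice of sign.
\end{proposition}

\begin{proof}
The zero vector is dominated, by Jensen's inequality. At each step the algorithm knows the distribution of its own state, which is determined by the edges so far, and applies the rule from Lemma~\ref{lem:step}. So $x$ is always dominated and all signs are permitted. Both properties are invariant under $x\mapsto-x$, so we treat only $+x_i$.

Define
\[
Z(S)=x(S)-|S|(37k-12|S|),\qquad W(S)=\exp\bigl(k^2Z(S)/|S|\bigr).
\]
We prove by induction on time that $\E W(S)\le1$ whenever $1\le|S|\le k$. The case $S=\{i\}$ gives the proposition. Initially $Z(S)\le0$. For $|S|=k$, domination gives $\E e^{kx(S)}\le e^{25k^3}$ at all times, which is the required bound.

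Now let $|S|=r<k$, and use primes for values after the next edge. Only an edge $\{i,j\}$ with $i\in S$ and $j\notin S$ can change $x(S)$. Either $x_i$ decreases, or $x_i-x_j<20$ and so $x_i'\le(x_i+x_j)/2+11$. The average of $r(37k-12r)$ over the two neighbors of $r$ is $12$ less than its value at $r$. Therefore
\[
Z'(S)\le\max\Bigl\{Z(S),\ \tfrac12Z(S\setminus\{i\})+\tfrac12Z(S\cup\{j\})\Bigr\}-1 .
\]
By convexity of the exponential,
\[
W'(S)\le e^{-k^2/r}\Bigl(W(S)+\frac{r-1}{2r}W(S\setminus\{i\})+\frac{r+1}{2r}W(S\cup\{j\})\Bigr),
\]
where the middle term is absent if $r=1$. Taking expectations gives $\E W'(S)\le2e^{-k^2/r}\le1$.
\end{proof}

We pass from edges to cups by the bitwise rounding of \cite{AAN98}.

\begin{lemma}\label{lem:round}
There is a randomized online schedule with $|B_t|=p_t$ such that, for every fixed filling sequence, all $i$ and $t$, and every integer $k\ge1$,
\[
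\Pr\bigl[|d_i(t)|>38k+1\bigr]\le2e^{-k^3}.
\]
\end{lemma}

\begin{proof}
Run independent copies $1,2,\dots$ of the algorithm of Proposition~\ref{prop:edge}, with states $x^{(\ell)}$. In round $t$, first round each entry of $a(t)$ deterministically to an adjacent multiple of $2^{-t}$, preserving the sum.

Then, for $\ell=t,\dots,1$, consider the entries that are odd multiples of $2^{-\ell}$. Their number is even, because the sum is an integer. Pair them in a fixed way and give each pair $\{i,j\}$ to copy $\ell$. If that copy chooses $\varepsilon$, subtract $2^{-\ell}\varepsilon(e_i-e_j)$ from the vector. The entries stay in $[0,1]$, keep their sum, and become multiples of $2^{-(\ell-1)}$. The final vector is $\one_{B_t}$.

By construction, $d_i(t)$ is within $1$ of $y=\sum_{\ell\le t}2^{-\ell}x_i^{(\ell)}$. The input to copy $\ell$ depends only on the filler and on copies of larger index. So Proposition~\ref{prop:edge} applies to copy $\ell$ after conditioning on those copies. Since $\sum_\ell2^{-\ell}\le1$, convexity gives $\E\exp(k^2(\pm y-37k))\le1$. Markov's inequality finishes the proof.
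\end{proof}

A union bound over the cups would now give backlog $O((\log nT)^{1/3})$. The following argument avoids it.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The emptier simulates the schedule $(B_t)$ of Lemma~\ref{lem:round}, with discrepancy $d$. Let $K=38k+1$. Call cup $i$ \defn{hot} in round $t\le T$ if $|d_i(s)|>K$ for some $s<t$. This has probability at most $\delta=2Te^{-k^3}$.

Independently, draw $\theta_i\in[0,1)$ and $\tau_i\in[T]$ uniformly for each cup. Cup $i$ \defn{rings} in round $t$ if $\floor{\theta_i+\sum_{s\le t}a_i(s)}$ increases in that round, which has probability $a_i(t)$. Let
\[
U_t=\{i:\ i\text{ is hot and rings in round }t\},\qquad V_t=\{i\in B_t:\ \tau_i=t\}.
\]
If $|U_t|\le|V_t|$, the emptier deletes $|U_t|$ members of $V_t$ from $B_t$, adds $U_t$, and empties the resulting set of at most $p_t$ cups. Otherwise it \defn{fails} and plays arbitrarily.

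We have $\E|U_t|\le\delta p_t$. Given the simulation and the $\theta_i$, the variable $|V_t|$ is binomial with parameters $p_t$ and $1/T$, so $\E\frac1{|V_t|+1}\le\frac T{p_t+1}$. Hence
\[
\Pr\bigl[|U_t|>|V_t|\bigr]\le\E\frac{|U_t|}{|V_t|+1}\le\delta T .
\]
The total failure probability is at most $\delta T^2=2T^3e^{-k^3}$.

Suppose there is no failure. Consider the schedule for cup $i$ that follows $(B_t)$ until the cup becomes hot, and follows its rings afterwards. Its discrepancy has magnitude at most $K+1$ in the first stage and changes by less than $1$ in the second. The emptier performs every emptying of this schedule, except possibly the one in round $\tau_i$. By \eqref{eq:fill}, the fill of cup $i$ never exceeds $2(K+2)+1=76k+7$.
\end{proof}

The backlog is always at most $T$, so taking $k=\ceil{(5\ln T)^{1/3}}$ gives $\OPT(n,T)=O((\log T)^{1/3})$. The greedy emptier keeps the backlog below $2n$ \cite{KW21}. Together with part (a), this completes the proof of Theorem~\ref{thm:main}.

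We can now show that the running time in Theorem~\ref{thm:greedy} has the right form.

\begin{corollary}
Let $n$ be sufficiently large and $0\le\Delta\le n/256$. To achieve backlog $n/256$ with probability $1/2$ against every $\Delta$-greedy-like emptier, an oblivious filler needs $\Omega(n^3)$ rounds and $2^{\Omega(\Delta^3)}$ rounds. In particular, polynomially many rounds suffice if and only if $\Delta=O((\log n)^{1/3})$.
\end{corollary}

\begin{proof}
For $\log n<t\le n^3$, the greedy emptier has backlog $O(t^{1/3}\log^{2/3}(n^3/t+1))$ after $t$ rounds \cite{KN22}. This gives the first bound.

For the second we may assume $k=\floor{(\Delta-8)/76}\ge2$. Run the emptier of Theorem~\ref{thm:main}(b) with $T=\floor{e^{k^3/4}}$. Switch permanently to greedy after round $T$, or as soon as a fill exceeds $\Delta-1$. Before the switch all intermediate fills lie in $[0,\Delta]$, so this emptier is $\Delta$-greedy-like. With probability at least $1-2e^{-k^3/4}>1/2$, its backlog stays below $\Delta$ for $T$ rounds.
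\end{proof}

\section{Fixed-Processor Upper Bound}

In this section we prove Theorem~\ref{thm:fixed}. The case $p=n$ is trivial, so let $p_t=p<n$ in every round. Set
\[
L=\ln(T^2/\delta),\qquad H=4\ceil{\log\log2n}+\ceil{\log50L}+13 .
\]

\paragraph{The emptier}
Draw $\theta_1,\dots,\theta_n$ independently and uniformly from $[0,1)$. The \defn{virtual fills} start at $x_i(0)=H+\theta_i$ for $i\le p$, and at $x_i(0)=-H-\theta_i$ for $i>p$. In round $t$, let $B_t$ index the $p$ largest entries of $x(t-1)+a(t)$. The emptier empties $B_t$ and sets $x(t)=x(t-1)+a(t)-\one_{B_t}$. The total virtual fill is constant, and $d(t)=x(t)-x(0)$.

Let $b_t$ be the $p$-th largest entry of $x(t-1)+a(t)$. Then $b_1\ge H$ and $|b_{t+1}-b_t|\le1$. Also,
\[
x_i(t)\ge b_t-1\quad(i\in B_t),\qquad x_i(t)\le b_t\quad(i\notin B_t).
\]

Write $\mass_t(S)=\sum_{i\in S}x_i(t)$ and $\Gamma=\mass_0([p])$. Define the \defn{excess at level $\ell$} by
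\begin{equation}\label{eq:D}
D_\ell(t)=p\ell+\sum_i(x_i(t)-\ell)_+-\Gamma=\max_{S\subseteq[n]}\bigl(\mass_t(S)+\ell(p-|S|)\bigr)-\Gamma .
\end{equation}
It is convex in $\ell$, and $D_\ell(0)=0$ for $|\ell|\le H$. The inequality $D_0(t)\le0$ says that every set has virtual mass at most $\Gamma$.

Replacing $(x,a,B_t,p)$ by $(-x,\one-a,[n]\setminus B_t,n-p)$ gives another play of the same algorithm, which we call the \defn{mirror play}. Its excess at level $\ell$ is $D_{-\ell}$.

\begin{lemma}\label{lem:basic}
The excess $D_\ell$ can increase in round $t$ only if $\ell<b_t<\ell+1$. If $D_0(s)\le0$ for all $s<t$, then $|x_i(t)|\le H+2$ for all $i$.
\end{lemma}

\begin{proof}
If $\ell\ge b_t$, the cups outside $B_t$ end at most at $\ell$, and those in $B_t$ do not rise. If $\ell\le b_t-1$, at most $p$ units are added above level $\ell$ and exactly $p$ are removed. This proves the first statement.

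For the second, $p(b_t-1)\le\mass_t(B_t)\le\mass_{t-1}(B_t)\le\Gamma\le p(H+1)$. So $b_t\le H+2$, and a cup that rises ends at most at $b_t$. The upper bound follows by induction, and the mirror play gives the lower bound.
\end{proof}

Let $\tau$ be the first round with $D_0(\tau)>0$, or $T$ if there is no such round up to $T$. For integers $-H\le\ell\le-1$, let $E_\ell=\max_{0\le t\le\tau}D_\ell(t)\ge0$. Our goal is to show that $E_{-1}=0$.

Since $x_i(t)\ge-H-2$ for $t\le\tau$, conservation of the total virtual fill gives
\[
D_{-H}(t)\le\sum_{i>p}(x_i(0)+H)+2n\le2n .
\]
So $E_{-H}\le2n$. For $1\le t\le\tau$, define the \defn{slack} $\sigma_t=\Gamma-\mass_t(B_t)\ge0$. By Lemma~\ref{lem:basic}, if $t\le\tau$ and $b_t<0$, then $D_0(r)\le0$ for every $r\le t$. We use this repeatedly.

\begin{lemma}\label{lem:halve}
For $-H<\ell\le-1$ we have $E_\ell\le E_{\ell-1}/2$. Moreover, $E_\ell=0$ if $E_{\ell-1}\le1$.
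\end{lemma}

\begin{proof}
Suppose $E_\ell>0$, and let $t$ be the first round attaining it. Then $\ell<b_t<\ell+1$. Let $u$ count the cups outside $B_t$ with $x_i(t)>\ell$, and let $v$ count the cups in $B_t$ with $x_i(t)<\ell$. Let $U\le u$ and $V\le v$ be the total distances of these two groups from $\ell$.

Deleting the second group from $B_t$ leaves mass at most $\Gamma$. Together with \eqref{eq:D}, this gives
\begin{equation}\label{eq:uv}
D_\ell(t)=U+V-\sigma_t,\qquad \sigma_t\ge V+|\ell|v .
\end{equation}
Hence $D_\ell(t)\le u-v$. As $u-v$ is an integer, $u-v\ge\max\{1,E_\ell\}$. Adding the first group to $B_t$ in \eqref{eq:D} gives
\[
D_{\ell-1}(t)\ge U+u-\sigma_t\ge E_\ell+u-v\ge E_\ell+\max\{1,E_\ell\}.\qedhere
\]
\end{proof}

Halving alone would need $\Theta(\log n)$ levels. To go faster, we approximate the random set $B_r$ by weights that depend only on the filler. For $r\ge4$ let
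\[
\omega(r)=\one-\tfrac14\bigl(a(r-3)+a(r-2)+a(r-1)+a(r)\bigr).
\]
These weights lie in $[0,1]$ and sum to $n-p$.

\begin{lemma}\label{lem:weights}
If $r\le\tau$ and $b_r\le-10$, then $r\ge4$ and
\[
\sum_{i\notin B_r}(1-\omega_i(r))=\sum_{i\in B_r}\omega_i(r)\le\sigma_r/4 .
\]
\end{lemma}

\begin{proof}
We have $r\ge4$ because $b_1\ge H$. The equality holds because the weights sum to $n-p$.

Let $C=\{i\in B_r:x_i(r)>-4\}$. In each round $q\in[r-3,r]$, a cup of $C$ has $x_i(q)>-7\ge b_q$, so it lies in $B_q$. Therefore
\[
\mass_r(C)=\mass_{r-4}(C)-4\sum_{i\in C}\omega_i(r)\le\Gamma-4\sum_{i\in C}\omega_i(r).
\]
Every other cup of $B_r$ has $x_i(r)\le-4\le-4\omega_i(r)$. Adding these bounds proves the lemma.
\end{proof}

Let $\phi_i(r)$ be the fractional part of $x_i(r)$. Emptying does not change it, so it depends only on $\theta_i$ and is uniform on $[0,1)$. For $4\le s<t\le T$ put
\[
M_{s,t}=\sum_i\bigl(\omega_i(s)\phi_i(s)-\omega_i(t)\phi_i(t)\bigr).
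\]
The summands are independent and lie in $[-1,1]$. Also $\E M_{s,t}=0$, since both weight vectors have the same sum. By Bernstein's inequality and a union bound, with probability at least $1-T^2e^{-L}=1-\delta$ we have
\begin{equation}\label{eq:bern}
M_{s,t}\le\sqrt{2L\Var M_{s,t}}+2L
\end{equation}
for all $s<t$, in both the play and its mirror. Assume from now on that this holds.

\begin{lemma}\label{lem:sqrt}
For integers $-H+2\le h\le-13$ we have $E_{h+2}\le2\sqrt{LE_{h-2}}+3L$.
\end{lemma}

\begin{proof}
Write $E=E_{h-2}$. Suppose $E_{h+2}>0$, and let $t$ be the first round attaining it, so that $h+2<b_t<h+3$. Define $u,v,U,V$ as in Lemma~\ref{lem:halve}, with $\ell=h+2$.

Let $s<t$ be the last round with $b_s<h+1$. Such a round exists. Otherwise Lemma~\ref{lem:basic} would give $D_h(t)\le0$, and since $D_0(t)\le0$, convexity would give $D_{h+2}(t)\le0$.

We have $h\le b_s<h+1$, and Lemma~\ref{lem:weights} applies at both $s$ and $t$. In rounds $s+1,\dots,t$, every emptied cup ends at level $h$ or higher. Consequently,
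\begin{equation}\label{eq:mono}
\min\{x_i(r),h\}\text{ is nondecreasing for }s\le r\le t,\text{ for every }i.
\end{equation}

\begin{clm}\label{clm:count}
$2u\le M_{s,t}+\frac54\sigma_t-\frac12\sigma_s$.
\end{clm}

\begin{proof}
Let $Y(r)=\sum_{i\notin B_r}\floor{x_i(r)}$. The total virtual fill is constant and equals
\[
\Gamma-\sigma_r+Y(r)+\sum_{i\notin B_r}\phi_i(r).
\]
For $r\in\{s,t\}$, Lemma~\ref{lem:weights} shows that the last sum is within $\sigma_r/4$ of $\sum_i\omega_i(r)\phi_i(r)$. Hence
\[
Y(t)-Y(s)\le M_{s,t}+\tfrac54\sigma_t-\tfrac34\sigma_s .
\]

Let $F(r)=\sum_i\min\{\floor{x_i(r)},h\}-ph$. By \eqref{eq:mono}, $F(t)\ge F(s)$. At time $t$, all cups of $B_t$ are at least $h$, and $u$ other cups exceed $h+2$. So $Y(t)\ge F(t)+2u$.

At time $s$, the cups outside $B_s$ are below $h+1$, and those in $B_s$ are at least $h-1$. So $Y(s)=F(s)+v'$, where $v'$ counts the cups of $B_s$ below $h$. Deleting these from $B_s$ leaves mass at most $\Gamma$, so $v'\le\sigma_s/|h|\le\sigma_s/4$. Combining the bounds proves the claim.
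\end{proof}

\begin{clm}\label{clm:var}
$\Var M_{s,t}\le3R$, where $R=2E+\sigma_s+\sigma_t$.
\end{clm}

\begin{proof}
Let $c_i$ be the minimum of $1$ and the water that cup $i$ receives in rounds $s+1,\dots,t$. We first show that $\sum_{i\notin B_s}c_i\le R$.

Consider the cups outside $B_s$ with $x_i(s)>h-1$. Adding them to $B_s$ in the formula \eqref{eq:D} for $D_{h-2}(s)$ shows that there are at most $E+\sigma_s$ of them.

For a cup with $x_i(s)\le h-1$, the quantity $\min\{x_i,h\}$ grows by at least $c_i$ between times $s$ and $t$. Now $D_h+\sum_i\min\{x_i,h\}$ is constant in time. So by \eqref{eq:mono}, these $c_i$ sum to at most
\[
D_h(s)-D_h(t)\le E_h+\sigma_t\le E+\sigma_t .
\]
This proves $\sum_{i\notin B_s}c_i\le R$.

A cup in $B_t\setminus B_s$ climbs from below $h+1$ to an intermediate value above $h+2$, so it has $c_i=1$. Thus $|B_t\setminus B_s|\le R$. Lemma~\ref{lem:weights} now gives
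\[
\sum_i\omega_i(s)c_i\le R+\frac{\sigma_s}4\le\frac54R,\qquad
\|\omega(s)-\omega(t)\|_1\le2R+\frac{\sigma_s+\sigma_t}2\le\frac52R .
\]

The $i$-th summand of $M_{s,t}$ equals
\[
\omega_i(s)\bigl(\phi_i(s)-\phi_i(t)\bigr)+\bigl(\omega_i(s)-\omega_i(t)\bigr)\phi_i(t).
\]
Here $\Var(\phi_i(s)-\phi_i(t))\le c_i$ and $\Var\phi_i(t)=1/12$. So the summand has variance at most $2\omega_i(s)c_i+|\omega_i(s)-\omega_i(t)|/6$. Summing over $i$ proves the claim.
\end{proof}

In Claim~\ref{clm:var}, $\Var M_{s,t}$ denotes the deterministic number attached to the pair $(s,t)$, which we have bounded using the play at hand. Substituting into \eqref{eq:bern}, and using $\sqrt{6L\sigma}\le\sigma/2+3L$, we obtain
\[
M_{s,t}\le\sqrt{12LE}+\tfrac12(\sigma_s+\sigma_t)+5L .
\]
Claim~\ref{clm:count} then gives $u\le\sqrt{3LE}+\frac52L+\frac78\sigma_t$. By \eqref{eq:uv}, $V\le v\le\sigma_t/8$. Therefore
\[
E_{h+2}=U+V-\sigma_t\le\sqrt{3LE}+\tfrac52L.\qedhere
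\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $z_\ell=\max\{1,E_\ell/(25L)\}$. Lemma~\ref{lem:sqrt} implies $z_{h+2}\le\sqrt{z_{h-2}}$, and $z_{-H}\le2n$. After $\ceil{\log\log2n}$ applications we reach a level with $E_\ell\le50L$. By Lemma~\ref{lem:halve}, another $\ceil{\log50L}+1$ levels bring the bound to $0$. The choice of $H$ leaves room for all these steps, so $E_{-1}=0$.

Thus $D_{-1}(\tau)\le0$, and the mirror play gives $D_1(\tau)\le0$. By convexity $D_0(\tau)\le0$, which means that $D_0(t)\le0$ for all $t\le T$. Lemma~\ref{lem:basic} now confines every virtual fill to $[-H-2,H+2]$. By \eqref{eq:fill}, the backlog is at most $2H+4$.
\end{proof}

\end{document}
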